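\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\un}{\mathbf 1}
\newcommand{\bx}{\mathbf x}
\newcommand{\hol}[1]{\|#1\|_{1/3}}

\title{A short construction of the diffusion dynamics\\ for an infinite system of two-type spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Fradon, Kern, R\oe lly and Zass: the equation with reflection that describes $n$ Brownian hard spheres in an infinite bath of Brownian particles has a unique strong solution, for almost every initial configuration under the equilibrium measure. We truncate the bath in path space, keeping the finitely many particles whose free paths visit a given ball. For a softened interaction, this truncation preserves time reversibility exactly. First-moment bounds and Markov's inequality then produce the solution. No result on reflected diffusions is used, even in finite dimension. The proof also gives the uniqueness of each collision local time and the reversibility of the dynamics.
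\end{abstract}

\section{Introduction: the model and the question of its dynamics}

Picture a few hard spheres floating among infinitely many small particles. Every body follows its own Brownian motion. The spheres bounce off each other and off the particles, while the particles ignore one another. Only finitely many particles can reach a bounded region in finite time, so the motion is essentially finite-dimensional as long as the spheres stay in such a region. But what prevents the bath from pushing a sphere to infinity?

The answer is time reversibility. We first explain informally how we use it, and then fix the setting.

\subsection{The idea of the construction: a short heuristic}

This two-type mixture is the model of colloids and polymers due to Asakura and Oosawa~\cite{AO} and Vrij~\cite{Vr}. Its diffusion dynamics was constructed by Fradon, Kern, R\oe lly and Zass~\cite{FKRZ}, whose Theorem~2.1 we reprove here.

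A reversible gradient diffusion is, up to a constant, the average of a forward and a backward Brownian motion. This is the decomposition of Lyons and Zheng~\cite{LZ}. It bounds the displacement of a sphere independently of the number of particles and of the strength of the forces. The difficulty is to truncate the bath without losing reversibility. The particles that \emph{start} in a given ball do not form a reversible system, because they spread out.

We keep instead the particles that \emph{visit} the ball at some time. If no force acts on a particle outside the ball, then the particle visits the ball exactly when its free Brownian path does. Read on the free paths, this condition selects a finite Poisson sample. Read on the true paths, it is invariant under time reversal. Since the resulting bound does not depend on the forces, we may also replace the collisions by a smooth repulsion and let its strength grow. The same bound then handles the passage to hard collisions and the passage to the infinite bath.

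\subsection{The mathematical setting}

We fix integers $d,n\ge1$ and radii $\mathring r>\dot r\ge 0$, and put $r:=\mathring r+\dot r$. Balls $B(y,a)\subset\R^d$ are closed. A \emph{configuration} $\bx$ consists of the centres $\mathring x_1,\dots,\mathring x_n\in\R^d$ of the \emph{spheres} and of a locally finite family $(\dot x_k)_k$ of centres of \emph{particles}. The set of \emph{admissible} configurations is
\[
\D:=\big\{\bx:\ |\mathring x_i-\mathring x_j|\ge 2\mathring r\ \text{ for } i\ne j,\quad |\mathring x_i-\dot x_k|\ge r\ \text{ for all } i,k\big\}.
\]
Let $\psi:\R^d\to\R$ be of class $\mathcal C^2$, with bounded first and second derivatives, and such that $\lambda(dy):=\exp(-\psi(y))\,dy$ is a probability measure with finite second moment. Let $\pi$ be the law of the Poisson point process on $\R^d$ with intensity $\dot z>0$. The equilibrium measure is the probability measure
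\begin{equation}\label{eq:mu}
\mu(d\bx):=\frac1Z\,\un_\D(\bx)\,\lambda^{\otimes n}(d\mathring\bx)\,\pi(d\dot\bx),
\qquad Z:=(\lambda^{\otimes n}\otimes\pi)(\D)>0 .
\end{equation}

Section~\ref{sec:main} contains the existence and uniqueness theorem with its complete proof. In Section~\ref{sec:rev} we deduce from the same estimates that $\mu$ is reversible.

\section{Diffusion of hard spheres in a Poisson bath of Brownian paths}

Infinite systems with hard collisions have a long history. Saisho and Tanemura~\cite{STm} treated one Brownian ball among infinitely many point particles, and Tanemura~\cite{Ta} treated infinitely many identical balls; see also~\cite{FR}. The proof in~\cite{FKRZ} starts from the theory of reflected diffusions in non-smooth domains~\cite{Sa,ST,Fr13}, whose geometric hypotheses have to be verified. It then confines the particles by an auxiliary potential, estimates the probability that some path oscillates too fast, and transfers this estimate to the truncated system through a summable bound in total variation. Fradon and Zass~\cite{FZ} extend that scheme to infinitely many spheres, a case we do not consider.

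The truncation in path space allows us to dispense with all of these steps, and it is the new point of this note. The other ideas are borrowed. The approximation of a reflected diffusion by reversible gradient diffusions is used by Saisho and Tanaka~\cite{ST}; its combination with the decomposition of~\cite{LZ} comes from Williams and Zheng~\cite{WZ} and Pardoux and Williams~\cite{PW}. The Gronwall argument for uniqueness is that of~\cite{LS,Sa}. The Poisson process of the paths that meet a ball is a standard tool for independent particles, see, e.g.,~\cite{PSSS}. We cite these works for credit only. The proof relies on textbook facts about Brownian motion~\cite{RY} and Poisson processes~\cite{LP}, which are stated where they are needed.

\subsection{Existence and uniqueness for the infinite system with reflection}\label{sec:main}

The dynamics has three ingredients:
\begin{itemize}
\item the spheres $\mathring X_i$, $1\le i\le n$, are driven by Brownian motions $\mathring W_i$ and feel the potential $\psi$;
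\item the particles $\dot X_k$, $k\in\N^*$, are driven by Brownian motions $\dot W_k$, scaled by a factor $\dot\sigma>0$;
\item a local time $L_{ij}=L_{ji}$ keeps spheres $i\neq j$ apart, and a local time $\ell_{ik}$ keeps sphere $i$ and particle $k$ apart.
\end{itemize}
All the Brownian motions are standard, $\R^d$-valued and independent. For $t\in[0,1]$, the equation reads
\begin{equation}\label{eq:S}\tag{$\mathfrak S$}
\left\{
\begin{aligned}
\mathring X_i(t)&=\mathring x_i+\mathring W_i(t)-\frac12\int_0^t\nabla\psi(\mathring X_i)\,ds\\
&\qquad+\sum_{j\ne i}\int_0^t(\mathring X_i-\mathring X_j)\,dL_{ij}+\sum_{k\ge1}\int_0^t(\mathring X_i-\dot X_k)\,d\ell_{ik},\\
\dot X_k(t)&=\dot x_k+\dot\sigma\,\dot W_k(t)+\dot\sigma^2\sum_{i=1}^n\int_0^t(\dot X_k-\mathring X_i)\,d\ell_{ik},\\
L_{ij}(t)&=\int_0^t\un_{|\mathring X_i-\mathring X_j|=2\mathring r}\,dL_{ij},\qquad
\ell_{ik}(t)=\int_0^t\un_{|\mathring X_i-\dot X_k|=r}\,d\ell_{ik}.
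\end{aligned}
\right.
\end{equation}
As usual, the paths are continuous, and the local times are continuous, non-decreasing and start from $0$. A solution is \emph{strong} if it is adapted to the completed filtration of the Brownian motions.

\begin{theorem}\label{th:main}
For $\mu$-almost every deterministic initial configuration $\bx$, equation \eqref{eq:S} has a unique $\D$-valued strong solution. Moreover, for almost every realisation of the Brownian motions, no other family of $\D$-valued paths and local times satisfies \eqref{eq:S}.
\end{theorem}

The first sentence is \cite[Theorem 2.1]{FKRZ}. The second specifies that uniqueness requires no condition on the competing solution, and that it includes each single local time. The latter point is not automatic even in finite dimension, see \cite[Remark 2.3]{Fr10}.

\medskip
Let us give all bodies a common label $u\in\N^*$: sphere $i$ has label $i$, and particle $k$ has label $n+k$. We write $x_u,X_u,W_u$ accordingly. Put $(\sigma_u,\psi_u):=(1,\psi)$ for $u\le n$ and $(\sigma_u,\psi_u):=(\dot\sigma,0)$ for $u>n$. A \emph{pair} is a set $e=\{u,v\}$ with $u<v$ and $u\le n$. Its contact distance is $r_e:=2\mathring r$ if $v\le n$ and $r_e:=r$ otherwise. For positions $y=(y_u)_u$, let
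\[
y_e:=y_u-y_v,\qquad g_e(y):=r_e^2-|y_e|^2 ,
\]
so that the pair $e$ overlaps exactly when $g_e(y)>0$. The data enter \eqref{eq:S} only through the \emph{free paths} $F_u:=x_u+\sigma_uW_u$, and the equation becomes
\begin{equation}\label{eq:SF}\tag{$\mathfrak S_F$}
\left\{
\begin{aligned}
&X_u(t)=F_u(t)-\frac12\int_0^t\nabla\psi_u(X_u)\,ds+\sigma_u^2\sum_{v}\int_0^t(X_u-X_v)\,dL_{\{u,v\}},\\
&g_e(X(t))\le0,\qquad dL_e\ \text{ is carried by }\ C_e:=\{t:\ g_e(X(t))=0\}.
\end{aligned}
\right.
\end{equation}
The sum runs over the labels $v$ that form a pair with $u$.

We regard \eqref{eq:SF} as a deterministic problem. It makes sense for any family $F$ of continuous paths indexed by the $n$ spheres and by finitely or countably many particles. We call a solution \emph{binary} if $dL_e(C_f)=0$ for all pairs $e\ne f$, that is, if simultaneous contacts carry no local time. This is the analogue of the boundary property of~\cite{RW}.

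From now on all paths are defined on $[0,T]$, with $T\in(0,1]$ fixed; we shall vary $T$ to check adaptedness. The proof has four steps, of which the first two are deterministic.

\medbreak
\noindent{\bf Step 1:} \emph{Localisation and uniqueness.}

\begin{lemma}\label{lem:visit}
Let $B$ be a closed ball and let $X_u,F_u$ be continuous paths with
\[
X_u(t)=F_u(t)+\int_0^t\un_B(X_u(s))\,da(s),
\]
where $a$ is continuous and of bounded variation. Then $X_u$ meets $B$ if and only if $F_u$ does. If neither does, then $X_u=F_u$.
\end{lemma}
\begin{proof}
If $X_u$ never meets $B$, the integral vanishes. Otherwise, $X_u$ and $F_u$ agree at the first time $X_u$ is in $B$.
\end{proof}

We say that $F$ is \emph{locally finite} if each ball is met by only finitely many of its paths.

\begin{proposition}\label{prop:unique}
Let $F$ be locally finite. Then every solution of \eqref{eq:SF} is $\D$-valued and has only finitely many non-zero local times. If a binary solution exists, it is the only solution.
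\end{proposition}
\begin{proof}
The spheres of a solution stay in some ball $B(0,R)$, so a particle can be pushed only inside $B(0,R+r)$. By Lemma~\ref{lem:visit}, all but finitely many particles follow their free paths and avoid this ball. This proves the first assertion, and shows that all the sums below are finite.

Let $(X,L)$ and $(X',L')$ be two solutions. The differences $Y_u:=X_u-X'_u$ are continuous and of bounded variation. The function $\Gamma:=\sum_u\sigma_u^{-2}|Y_u|^2$ satisfies $\Gamma(0)=0$ and
\[
d\Gamma=-\sum_{i\le n}Y_i\cdot\big(\nabla\psi(X_i)-\nabla\psi(X'_i)\big)\,dt+2\sum_eY_e\cdot\big(X_e\,dL_e-X'_e\,dL'_e\big).
\]
On the support of $dL_e$ we have $|X_e|=r_e\le|X'_e|$, and therefore
\[
2\,Y_e\cdot X_e=|Y_e|^2+|X_e|^2-|X'_e|^2\le|Y_e|^2 .
\]
In the same way, $-2\,Y_e\cdot X'_e\le|Y_e|^2$ on the support of $dL'_e$. As $\nabla\psi$ is Lipschitz, we obtain $d\Gamma\le c\,\Gamma\,\big(dt+\sum_e(dL_e+dL'_e)\big)$ for a constant $c$. Gronwall's lemma gives $X=X'$.

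Subtracting the two equations now yields $\sum_v(X_u-X_v)(dL_{\{u,v\}}-dL'_{\{u,v\}})=0$ for each $u$. Take the scalar product with $X_u$ and sum over $u$ to get
\[
\sum_er_e^2\,dL_e=\sum_er_e^2\,dL'_e=:\eta .
\]
If $(X,L)$ is binary, then $\eta(C_e\cap C_f)=0$ for $e\ne f$. Restricting the last identity to $C_e$ then gives $dL_e=dL'_e$.
\end{proof}

\medbreak
\noindent{\bf Step 2:} \emph{Soft dynamics for $n$ spheres and $m$ particles.}
\smallbreak

Fix integers $m\ge0$ and $R\ge1$, and consider only the labels $u\le n+m$. Let $\chi=\chi(y_1,\dots,y_n)$ be a smooth $[0,1]$-valued function of the sphere positions, equal to $1$ if $\max_i|y_i|\le R$ and to $0$ if $\max_i|y_i|\ge R+1$. For $N\in\N^*$, put
\[
V_N(y):=N\chi(y)\sum_eg_e(y)_+^3,\qquad U_N(y):=\sum_{i\le n}\psi(y_i)+V_N(y),
\]
where $g_\pm:=\max(\pm g,0)$. Each term of $V_N$ is $\mathcal C^2$ and has compact support in the variables on which it depends, so $\nabla U_N$ is bounded and Lipschitz. Hence, for every continuous $F$, the equation
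\begin{equation}\label{eq:soft}
X^N_u(t)=F_u(t)-\frac{\sigma_u^2}2\int_0^t\nabla_uU_N(X^N(s))\,ds,\qquad u\le n+m,
\end{equation}
has a unique solution, which depends continuously on $F$. We record two properties.
\begin{itemize}
\item A particle feels no force outside the ball $B_R:=B(0,R+1+r)$.
\item If the spheres stay in $B(0,R)$, then $\chi=1$ and $\nabla\chi=0$ along the path. In that case \eqref{eq:soft} is the first line of \eqref{eq:SF}, with
\[
L^N_e(t):=3N\int_0^tg_e(X^N(s))_+^2\,ds .
\]
\end{itemize}

To let $N$ tend to infinity, we use the H\"older seminorm $\hol\gamma:=\sup_{s\ne t}|\gamma(t)-\gamma(s)|/|t-s|^{1/3}$ and the continuous $(0,\infty]$-valued weights
\[
h_e(y):=\exp\Big(-\sum_u|y_u|\Big)\Big(1+\sum_{f\ne e}|g_f(y)|^{-1/2}\Big).
\]
The first factor only serves to make integrals converge; the second detects simultaneous contacts. With the convention $0\cdot\infty=0$, set $j_N(y):=\un_{\chi(y)=1}\sum_e3Ng_e(y)_+^2\,h_e(y)$ and
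\[
H_N:=\sum_{i\le n}\big(|F_i(0)|+\hol{X^N_i}\big),\qquad
J_N:=\sum_{u>n}\hol{X^N_u}+\int_0^Tj_N(X^N(t))\,dt .
\]

\begin{proposition}\label{prop:limit}
Suppose that $H_N\le R$ and $J_N\le K<\infty$ for all $N$ in an infinite set $\mathcal N$. Then, along $\mathcal N$, the paths $X^N$ converge uniformly and the functions $L^N$ converge pointwise. The limit is a binary solution of \eqref{eq:SF} whose spheres stay in $B(0,R)$.
\end{proposition}
\begin{proof}
It suffices to prove this along some subsequence. Indeed, the argument applies to every infinite subset of $\mathcal N$, and the limit is unique by Proposition~\ref{prop:unique}.

Since $T\le1$ and $H_N\le R$, the spheres of $X^N$ stay in $B(0,R)$. Thus $(X^N,L^N)$ satisfies the first line of \eqref{eq:SF}, and
\begin{equation}\label{eq:mass}
\int_0^Th_e(X^N)\,dL^N_e\le K .
\end{equation}
By the Arzel\`a--Ascoli theorem, $X^N$ converges uniformly to some $X$ along a subsequence. As $h_e$ is bounded away from $0$ on bounded sets, \eqref{eq:mass} bounds the masses of the measures $dL^N_e$. Along a further subsequence, they converge weakly to finite measures $\nu_e$ on $[0,T]$. For every $M>0$ we then have
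\[
\int_0^Tg_e(X)_+^2\,dt=\lim\frac{L^N_e(T)}{3N}=0,\qquad
\int g_e(X)_-\,d\nu_e=\lim\int g_e(X^N)_-\,dL^N_e=0,
\]
\[
\int\min(h_e(X),M)\,d\nu_e=\lim\int\min(h_e(X^N),M)\,dL^N_e\le K .
\]
The first relation gives $g_e(X)\le0$. The second then shows that $\nu_e$ is carried by $C_e$. The third gives $\nu_e(C_f)=0$ for $f\ne e$, because $h_e(X)=\infty$ on $C_f$.

Put $L_e(t):=\nu_e([0,t])$. The first line of \eqref{eq:SF}, with integrals over $[0,t]$, passes to the limit for $t=T$ and for every $t$ that is not an atom of any $\nu_e$. By right-continuity, it holds for all $t$. Since $X$ and $F$ are continuous and $X(0)=F(0)$, it follows that
\[
\sum_v\big(X_u(t)-X_v(t)\big)\,\nu_{\{u,v\}}(\{t\})=0\qquad\text{for all $u$ and all } t\in[0,T].
\]
If $\nu_e(\{t\})>0$, then $t\in C_e$, so $X_e(t)\neq0$ and $\nu_f(\{t\})=0$ for all $f\ne e$. This contradicts the last identity for $u\in e$. Hence each $L_e$ is continuous and starts from $0$.
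\end{proof}

\medbreak
\noindent{\bf Step 3:} \emph{Time reversal for the particles that visit a ball.}
\smallbreak

Let $W$ be a standard Brownian motion in $\R^d$. By Kolmogorov's continuity criterion, $\hol W$ has moments of all orders. Let $\kappa$ be the $\sigma$-finite law of the path $y+\dot\sigma W$ when $y$ is distributed according to Lebesgue measure. Let $\kappa_R$ be its restriction to the paths that meet $B_R$. Such a path satisfies $|y|\le R+1+r+\dot\sigma\hol W$, so
\begin{equation}\label{eq:finite}
\int\big(1+\hol\gamma\big)\,\kappa_R(d\gamma)\le|B(0,1)|\;E\Big[\big(1+\dot\sigma\hol W\big)\big(R+1+r+\dot\sigma\hol W\big)^d\Big]<\infty .
\end{equation}
In particular, the total mass $k_R>0$ of $\kappa_R$ is finite.

Let $P_{m,R}$ be the law of $n+m$ independent paths $F_u$, where the first $n$ are Brownian motions with initial law $\lambda$ and the other $m$ have law $\kappa_R/k_R$. We work with the finite measure
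\[
Q_N:=\exp\big(-V_N(F(0))\big)\,P_{m,R}\ \le\ P_{m,R},
\]
which we do not normalise. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:rev}
Under $Q_N$, the paths $X^N$ and $X^N(T-\cdot)$ have the same law. Moreover, for each $t$, the law of $X^N(t)$ is at most $k_R^{-m}\exp(-U_N(y))\,dy$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the $\sigma$-finite law of $(y_u+\sigma_uW_u)_{u\le n+m}$ when $y$ is distributed according to Lebesgue measure, and let $\widetilde Q(dF):=\exp(-U_N(F(0)))\,\Lambda(dF)$. The drift in \eqref{eq:soft} is bounded. Girsanov's theorem and It\^o's formula for $U_N$ therefore show that, on $[0,t]$, the law of $X^N$ under $\widetilde Q$ has the density
\[
\gamma\mapsto\exp\bigg(-\frac{U_N(\gamma(0))+U_N(\gamma(t))}2+\sum_u\sigma_u^2\int_0^t\Big(\frac{\Delta_uU_N}4-\frac{|\nabla_uU_N|^2}8\Big)(\gamma(s))\,ds\bigg)
\]
with respect to $\Lambda$. This density is invariant under $\gamma\mapsto\gamma(t-\cdot)$, and so is $\Lambda$, by the symmetry of the heat kernel. Thus $X^N$ is reversible under $\widetilde Q$, and $X^N(t)$ has law $\exp(-U_N(y))\,dy$.

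By definition, $Q_N$ is $k_R^{-m}$ times the restriction of $\widetilde Q$ to the event
\[
\{F_u\text{ meets }B_R\text{ for every }u>n\}.
\]
Particles feel no force outside $B_R$. By Lemma~\ref{lem:visit}, this event is therefore equal to
\[
\{X^N_u\text{ meets }B_R\text{ for every }u>n\},
\]
and this condition is unchanged when $X^N$ is reversed in time. Both assertions follow.
\end{proof}

We also need a calculus estimate, which is checked after Step~4.

\begin{lemma}\label{lem:calc}
For fixed $m$ and $R$, we have $\displaystyle\sup_N\int j_N(y)\exp(-U_N(y))\,dy<\infty$.
\end{lemma}

\begin{proposition}\label{prop:bound}
Let $\mathfrak c:=n\big(\int|y|\,\lambda(dy)+E\hol W\big)$, which depends neither on $m$ nor on $R$. Then
\[
\sup_N\int H_N\,dQ_N\le\mathfrak c\qquad\text{and}\qquad\sup_N\int J_N\,dQ_N<\infty .
\]
\end{proposition}
\begin{proof}
Equation \eqref{eq:soft} expresses $F$ as an explicit function of $X^N$. Let $\overleftarrow F$ be the same function of $X^N(T-\cdot)$. By Lemma~\ref{lem:rev}, $\overleftarrow F$ and $F$ have the same law under $Q_N$. Explicitly,
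\[
F_u(t)=X^N_u(t)+\frac{\sigma_u^2}2\int_0^t\nabla_uU_N(X^N)\,ds,\qquad
\overleftarrow F_u(T-t)=X^N_u(t)+\frac{\sigma_u^2}2\int_t^T\nabla_uU_N(X^N)\,ds .
\]
Adding these, we see that $F_u(t)+\overleftarrow F_u(T-t)-2X^N_u(t)$ does not depend on $t$. Hence $2\hol{X^N_u}\le\hol{F_u}+\hol{\overleftarrow F_u}$, and
\[
\int\hol{X^N_u}\,dQ_N\le\int\hol{F_u}\,dQ_N\le\int\hol{F_u}\,dP_{m,R}.
\]
For a sphere the right-hand side equals $E\hol W$, which gives the bound on $H_N$. For a particle it is finite by \eqref{eq:finite}, and it does not depend on $N$. Finally, Lemma~\ref{lem:rev} bounds the $Q_N$-integral of $\int_0^Tj_N(X^N(t))\,dt$ by $k_R^{-m}\int j_N\exp(-U_N)\,dy$, and Lemma~\ref{lem:calc} applies.
\end{proof}

\medbreak
\noindent{\bf Step 4:} \emph{Return to the infinite bath.}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Under a probability $\PP$, let $\bx$ have law $\lambda^{\otimes n}\otimes\pi$ and be independent of the Brownian motions. We number the particles by increasing distance to the origin; since everything below is symmetric in the particles, this choice is immaterial. Conditionally on $A:=\{\bx\in\D\}$, the configuration $\bx$ has law $\mu$ and is still independent of the Brownian motions.

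By the marking and mapping theorems, the free paths of the particles form, under $\PP$, a Poisson process with intensity $\dot z\kappa$, independent of the free paths of the spheres. Those that meet $B_R$ form a Poisson process with \emph{finite} intensity $\dot z\kappa_R$. Their number $m$ is thus a.s.\ finite and, given $m$, they are distributed up to order as $m$ independent paths of law $\kappa_R/k_R$. Since $R$ is arbitrary, $F$ is a.s.\ locally finite.

Fix $R$. Let $F^R$ be the finite family made of these $m$ paths and of the free paths of the spheres. Given $m$, it has law $P_{m,R}$, up to the order of the particles. We apply Step~2 to $F^R$. For each value of $m$, Proposition~\ref{prop:bound} provides $\varepsilon_{m,R}>0$ such that $\varepsilon_{m,R}\sup_N\int J_N\,dQ_N\le1$. Set
\[
S_N:=H_N+\varepsilon_{m,R}\,J_N,\qquad q_N:=\exp\big(-V_N(F^R(0))\big).
\]
Conditioning on $m$ gives $\EE[q_NS_N]\le\mathfrak c+1$. On $A$ there is no overlap at time $0$, so $q_N=1$. By Markov's inequality,
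\begin{equation}\label{eq:markov}
\PP\big(A\cap\{S_N>R\}\big)\le\EE\big[q_N\un_{S_N>R}\big]\le\frac{\mathfrak c+1}R\qquad\text{for all }N.
\end{equation}
Let $G_R:=\{S_N\le R\text{ for infinitely many }N\}$. Fatou's lemma gives $\PP(A\setminus G_R)\le(\mathfrak c+1)/R$. Hence, almost surely on $A$, the event $G_R$ occurs for some $R$.

On $G_R$, Proposition~\ref{prop:limit} provides a binary solution for $F^R$ whose spheres stay in $B(0,R)$. The free paths of all the other particles avoid $B_R$, so they stay at distance greater than $r$ from the centres of these spheres. Adding them, with zero local times, gives a binary solution of the infinite system \eqref{eq:SF}. By Proposition~\ref{prop:unique}, it is $\D$-valued and there is no other solution.

It remains to see that the solution is strong. Take the smallest $R$ for which $G_R$ occurs, and let $N_1<N_2<\dots$ be the integers with $S_N\le R$. The solution for $F^R$ is the limit of $(X^{N_j},L^{N_j})$. Thus the full solution on $[0,T]$ is a measurable function of the restriction of $F$ to $[0,T]$. By Fubini's theorem, for $\mu$-almost every $\bx$, the construction succeeds almost surely for all rational $T\in(0,1]$ at once. By uniqueness, the resulting solutions are restrictions of the one obtained for $T=1$. The latter is therefore adapted at rational times and, by continuity, at all times.
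\end{proof}

We finish with the postponed computation.

\begin{proof}[Proof of Lemma~\ref{lem:calc}]
On $\{\chi=1\}$, the factor $\exp(-\sum_i\psi(y_i))$ is bounded, and $V_N\ge N(g_e)_+^3$ for each pair $e$. It thus suffices to bound $\int p_N(y_e)\,h_e(y)\,dy$ uniformly in $N$, where
\[
p_N(z):=3N\,(r_e^2-|z|^2)_+^2\,\exp\big(-N(r_e^2-|z|^2)_+^3\big),\qquad z\in\R^d .
\]
We use two facts.
\begin{itemize}
\item[(a)] $\sup_N\int p_N(z)\,dz<\infty$. Indeed, for $|z|\le r_e/2$, the inequality $s\exp(-s)\le1$ gives $p_N(z)\le4/r_e^2$. For $\rho=|z|\in[r_e/2,r_e]$, the quantity $2\rho\,p_N(z)$ is the derivative in $\rho$ of the increasing $[0,1]$-valued function $\exp(-N(r_e^2-\rho^2)^3)$. We conclude by polar coordinates.
\item[(b)] $\sup_{a\in\R^d}\int\exp(-|z|)\,\big|r_f^2-|z-a|^2\big|^{-1/2}dz<\infty$ for each pair $f$. Indeed, $z\mapsto\big|r_f^2-|z|^2\big|^{-1/2}$ is integrable on $B(0,2r_f)$ and bounded outside this ball.
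\end{itemize}
Consider the term of $h_e$ indexed by $f\ne e$, and choose labels $w\in f\setminus e$ and $u\in e$. Integrate first over $y_w$, using (b). Integrate next over $y_u$, using (a) and $\exp(-|y_u|)\le1$. Each remaining variable $y_v$ carries the integrable weight $\exp(-|y_v|)$. The term of $h_e$ without singularity is treated in the same way, omitting the first integration.
\end{proof}

\subsection{A by-product: reversibility of the equilibrium measure}\label{sec:rev}

The reversibility statement of \cite[Section 2.2]{FKRZ} requires no further estimate. As there, the particles are regarded as unlabelled.

\begin{proposition}
If the initial configuration has law $\mu$ and is independent of the Brownian motions, then the solution of \eqref{eq:S} is time-reversible.
\end{proposition}
\begin{proof}
Fix $T\in(0,1]$ and keep the notation of Step~4. The joint law of the sphere paths and of the point measure of particle paths is determined by the functionals
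\[
\Phi(X):=\varphi\Big(X_1,\dots,X_n,\sum_{u>n}\theta(X_u)\Big).
\]
Here $\varphi$ is continuous with $|\varphi|\le1$, and $\theta$ is a bounded continuous function on path space that vanishes on the paths avoiding some ball $B(0,a)$. Put $\Psi(X):=\Phi(X)-\Phi(X(T-\cdot))$, so that $|\Psi|\le2$. We must show that $\EE[\un_A\Psi(X)]=0$.

Let $R\ge a$. Lemma~\ref{lem:rev} gives $\EE[q_N\Psi(X^N)]=0$ for every $N$. Moreover, almost surely,
\[
\un_{S_N\le R}\,\big(q_N\Psi(X^N)-\un_A\Psi(X)\big)\longrightarrow0\qquad\text{as }N\to\infty .
\]
Outside $G_R$, this holds because the first factor is eventually zero. On $G_R$ a solution exists, so $A$ occurs and $q_N=1$; the convergence then follows from Proposition~\ref{prop:limit}, as the particles outside $F^R$ do not contribute to $\Psi$. Dominated convergence and \eqref{eq:markov} yield $|\EE[\un_A\Psi(X)]|\le4(\mathfrak c+1)/R$. We conclude by letting $R$ tend to infinity.
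\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AO} S.~Asakura and F.~Oosawa. On interaction between two bodies immersed in a solution of macromolecules. \emph{J. Chem. Phys.} 22 (1954), 1255--1256.

\bibitem{Fr10} M.~Fradon. Brownian dynamics of globules. \emph{Electron. J. Probab.} 15 (2010). arXiv:0910.5394.

\bibitem{Fr13} M.~Fradon. Stochastic differential equations on domains defined by multiple constraints. \emph{Electron. Commun. Probab.} 18 (2013).

\bibitem{FKRZ} M.~Fradon, J.~Kern, S.~R\oe lly and A.~Zass. Diffusion dynamics for an infinite system of two-type spheres and the associated depletion effect. arXiv:2306.02672 (2023).

\bibitem{FR} M.~Fradon and S.~R\oe lly. Infinite system of Brownian balls with interaction: the non-reversible case. \emph{ESAIM Probab. Stat.} 11 (2007), 55--79.

\bibitem{FZ} M.~Fradon and A.~Zass. Infinite-dimensional diffusions and depletion interaction for a model of colloids. arXiv:2502.15628 (2025).

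\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.

\bibitem{LS} P.-L.~Lions and A.-S.~Sznitman. Stochastic differential equations with reflecting boundary conditions. \emph{Comm. Pure Appl. Math.} 37 (1984), 511--537.

\bibitem{LZ} T.~J.~Lyons and W.~A.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988), 249--271.

\bibitem{PW} \'E.~Pardoux and R.~J.~Williams. Symmetric reflected diffusions. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 30 (1994), 13--62.

\bibitem{PSSS} Y.~Peres, A.~Sinclair, P.~Sousi and A.~Stauffer. Mobile geometric graphs: detection, coverage and percolation. \emph{Probab. Theory Related Fields} 156 (2013), 273--305.

\bibitem{RW} M.~I.~Reiman and R.~J.~Williams. A boundary property of semimartingale reflecting Brownian motions. \emph{Probab. Theory Related Fields} 77 (1988), 87--97.

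\bibitem{RY} D.~Revuz and M.~Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{Sa} Y.~Saisho. Stochastic differential equations for multi-dimensional domain with reflecting boundary. \emph{Probab. Theory Related Fields} 74 (1987), 455--477.

\bibitem{ST} Y.~Saisho and H.~Tanaka. On the symmetry of a reflecting Brownian motion defined by Skorohod's equation for a multi-dimensional domain. \emph{Tokyo J. Math.} 10 (1987), 419--435.

\bibitem{STm} Y.~Saisho and H.~Tanemura. A Brownian ball interacting with infinitely many Brownian particles in $\R^d$. \emph{Tokyo J. Math.} 16 (1993), 429--439.

\bibitem{Ta} H.~Tanemura. A system of infinitely many mutually reflecting Brownian balls in $\R^d$. \emph{Probab. Theory Related Fields} 104 (1996), 399--426.

\bibitem{Vr} A.~Vrij. Polymers at interfaces and the interactions in colloidal dispersions. \emph{Pure Appl. Chem.} 48 (1976), 471--483.

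\bibitem{WZ} R.~J.~Williams and W.~A.~Zheng. On reflecting Brownian motion -- a weak convergence approach. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 26 (1990), 461--488.

\end{thebibliography}

\end{document}
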